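# Higher representation-finite algebras are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic zero. We prove that a finite-dimensional $k$-algebra $B$ has finite global dimension if and only if, for every sufficiently large $d$, there is a $d$-representation-finite algebra of the form $\left(\begin{smallmatrix}B&0\\ M&C\end{smallmatrix}\right)$. Consequently every finite-dimensional $k$-algebra has the form $e\Lambda e$ with $\Lambda$ $d$-representation-finite, and every quiver without loops is a full subquiver of the quiver of such an algebra. We also embed every proper dg category with a full exceptional collection into the derived category of a fractionally Calabi–Yau algebra.

## 1. Introduction

A finite-dimensional algebra $\Lambda$ is *$d$-representation-finite* if $\operatorname{gldim}\Lambda\le d$ and $\Lambda$ has a $d$-cluster tilting module [IO1]. These algebras supply the basic examples of higher homological algebra: the $d$-abelian categories $\mathcal F$ and their $(d+2)$-angulated derived categories $\overline{\mathcal F}$, studied for instance by Fedele [F]. For $d=1$, Gabriel's theorem identifies them, up to Morita equivalence, with the path algebras of Dynkin quivers. A central problem is to find out how restricted they are for larger $d$.

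### Previous results

- Herschend and Iyama proved that connected $d$-representation-finite algebras are twisted fractionally Calabi–Yau [HI1], and described the case $d=2$ by quivers with potential [HI2]. Special families have been classified, for example in [IO1] and [V].
- Chan, Iyama and Marczinzik [CIM] proved a converse. Every twisted fractionally Calabi–Yau algebra of finite global dimension has replicated algebras that are higher representation-finite.
- Herschend, Iyama and Oppermann asked whether the quiver of a higher hereditary algebra is always acyclic [HIO, Question 5.9]. Tomonaga [T] found counterexamples, including $d$-representation-finite ones.
- Universality theorems were known for much less constrained classes. Every algebra has the form $e\Gamma e$ with $\Gamma$ quasi-hereditary (Dlab–Ringel [DR2], following Auslander). Every proper dg category with a full exceptional collection embeds in the derived category of a smooth projective variety (Orlov [O]).

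### New results

Throughout, $k$ is algebraically closed of characteristic zero, algebras are finite-dimensional, and modules are right modules. A *corner* of $A$ is an algebra $eAe$ with $e$ idempotent. It is a *triangular corner* if $eA(1-e)=0$, so that
$$A\cong\begin{pmatrix}eAe&0\\ M&C\end{pmatrix}.$$
A triangular corner of a triangular corner is again a triangular corner.

**Theorem A.** *For a $k$-algebra $B$ the following are equivalent.*

1. *$B$ has finite global dimension.*
2. *$B$ is a triangular corner of a fractionally Calabi–Yau algebra of finite global dimension.*
3. *For every sufficiently large $d$, $B$ is a triangular corner of a $d$-representation-finite algebra $\Lambda$.*

*In (3), one can choose $\Lambda$ fractionally Calabi–Yau, with $d$-cluster tilting module $\Lambda\oplus D\Lambda$.*

**Corollary B.**

1. *Every $k$-algebra is, for all large $d$, a corner of a $d$-representation-finite algebra and of a $d$-Auslander algebra. In particular, every local algebra is the endomorphism algebra of an indecomposable object in the $d$-cluster tilting subcategory of some $d$-representation-finite algebra.*
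2. *A finite quiver is a full subquiver of the quiver of a higher representation-finite algebra if and only if it has no loops.*
3. *For all large $d$ there are $d$-representation-finite algebras that are not quasi-hereditary.*
4. *Every $k$-algebra is a corner of a periodic self-injective algebra.*

Dynkin quivers are characterised by forbidden subquivers. Theorem A shows that no such characterisation holds uniformly in $d$: the only restriction on triangular corners is finite global dimension. The lower bound for $d$ must depend on $B$, since $\operatorname{gldim}B\le d$. We do not settle the problem in positive characteristic.

Theorem A rests on a result about derived categories. Write $\mathcal D(A)=D^b(\operatorname{mod}A)$.

**Theorem C.** *Let $\mathcal T$ be a proper dg-enhanced triangulated $k$-category with a full exceptional collection. Then $\mathcal T$ is equivalent to the subcategory generated by part of a full exceptional collection in $\mathcal D(k^\sigma P)$, for a twisted incidence algebra $k^\sigma P$ of a finite poset. It is also an admissible subcategory of $\mathcal D(A)$ for a fractionally Calabi–Yau algebra $A$ of finite global dimension. If $\mathcal T$ is defined over $\overline{\mathbb Q}$, one can take $\sigma=1$.*

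Section 2 converts embeddings of derived categories into triangular corners. Section 3 embeds twisted incidence algebras in fractionally Calabi–Yau algebras, using $\operatorname{Sym}^nS^2=\mathbb{CP}^n$. Section 4 uses spherical twists to reduce the field of definition to a purely transcendental extension of $\mathbb Q$. Section 5 treats such fields by attaching cells to posets.

We write $D$ for the vector space dual, $\nu$ for the Serre functor, and $\operatorname{Hom}^\bullet$ for the derived Hom complex. Silting and tilting objects need not be basic.

## 2. From derived categories to triangular corners

### 2.1. Odd algebras

An algebra $A$ of finite global dimension is *fractionally Calabi–Yau* if $\nu^\ell\cong[m]$ on $\mathcal D(A)$ for some $\ell>0$ and $m\geq 0$. Equivalently, the $\ell$-th derived tensor power of the bimodule $DA$ is isomorphic to $A[m]$. Call $A$ **odd** if this holds with $\ell$ odd. Odd algebras are closed under derived equivalence and tensor products.

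For $w\ge1$, let $N_w$ be the algebra whose modules are the complexes of vector spaces in degrees $-w,\dots,0$. Its quiver is linear and its radical has square zero. Let $S$ be its simple projective module, the stalk complex in degree $0$.

The indecomposable projectives of $N_w$ are $S,\nu S,\dots,\nu^wS$, and $\nu^{w+1}S$ is the simple injective. Applying $\nu$ to the projective resolution of the latter gives $\nu^{w+2}S\cong S[w]$. Thus $\nu^{w+2}[-w]$ is induced by an automorphism fixing the vertices. This automorphism is inner because the quiver is a tree. Hence
$$\nu^{w+2}\cong[w]\quad\text{on }\mathcal D(N_w).\tag{1}$$
In particular $N_w$ is odd when $w$ is odd.

**Proposition 2.1.** *An odd algebra $A$ is, for every large $d$, a triangular corner of a fractionally Calabi–Yau $d$-representation-finite algebra $\Lambda$ with $d$-cluster tilting module $\Lambda\oplus D\Lambda$.*

*Proof.* Choose an odd multiple $\ell$ of $3$ with $\nu^\ell\cong[m]$. We first treat $d=m+\ell-2$. This case is due to [CIM, §3.2]; we include a short argument.

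In $\mathcal D(A\otimes N_{\ell-2})$ put $X_i=\nu^iA\boxtimes\nu^iS$, so that $\nu X_i=X_{i+1}$. For $0\le i,j\le\ell-2$, the complex $\operatorname{Hom}^\bullet(X_i,X_j)$ is $A$ if $j=i$, is $DA$ if $j=i+1$, and is zero otherwise. So $X_0\oplus\dots\oplus X_{\ell-2}$ is a tilting object. Its endomorphism algebra $\Lambda$ is odd and has $A$ as a triangular corner.

The projective $\Lambda$-modules are given by $X_0,\dots,X_{\ell-2}$, and the injective ones by $X_1,\dots,X_{\ell-1}$. By (1), $\nu X_{\ell-1}\cong X_0[d]$. Therefore $\operatorname{Hom}^\bullet(X_{\ell-1},\Lambda)$ is concentrated in degree $d$, and $\operatorname{gldim}\Lambda=\operatorname{pd}D\Lambda=d$.

By [IO2, Theorem 3.1] (see also [HIO, §2]), an algebra of global dimension at most $d$ is $d$-representation-finite if each indecomposable projective becomes injective under a nonnegative power of $\nu^{-1}[d]$. The modules met along the way then form the $d$-cluster tilting module. Here the power is $0$ or $1$, which proves the claim for this $d$.

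Finally, $A$ is a triangular corner of $A\otimes N_{\ell-2}^{\otimes a}\otimes N_1^{\otimes b}$. For this algebra,
$$\nu^\ell\cong[\,m+a(\ell-2)+b\ell/3\,].$$
Since $\ell$ is odd, $\ell-2$ and $\ell/3$ are coprime. Varying $a,b\ge0$ therefore gives every large $d$. ∎

### 2.2. Stabilisation

Let $A$ and $B$ have finite global dimension. Suppose that $U\in\mathcal D(A)$ satisfies $\operatorname{End}(U)\cong B$ and $\operatorname{Hom}(U,U[i])=0$ for $i\ne0$. Then $\operatorname{thick}U\simeq\mathcal D(B)$ is admissible, and
$${}^\perp U:=\{X:\operatorname{Hom}^\bullet(X,U)=0\}\simeq\mathcal D(A)/\operatorname{thick}U.$$
Write $B\sqsubseteq A$ if there is such a $U$ for which this category has a silting object.

**Lemma 2.2.** *The relation $\sqsubseteq$ is transitive and compatible with tensor products. We have $B\sqsubseteq A$ in each of the following cases.*

1. *$B$ is the endomorphism algebra of a projective $A$-module.*
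2. *$\mathcal D(B)$ is equivalent to the subcategory generated by part of a full exceptional collection of $\mathcal D(A)$.*

*Proof.* If $V$ is silting in ${}^\perp U$ and $U'$ is silting in $\operatorname{thick}U$, then $U'\oplus V[n]$ is silting in $\mathcal D(A)$ for $n\gg0$. Conversely, a silting object having $U$ as a summand has silting image in $\mathcal D(A)/\operatorname{thick}U$, by silting reduction [IY, Theorem 3.7].

So the condition on $U$ says exactly that it is a summand of a silting object. Moreover, every silting object of $\operatorname{thick}U$ is then such a summand. This gives transitivity, compatibility with tensor products, and (1). In case (2), mutation shows that ${}^\perp U$ has a full exceptional collection. A sum of suitable shifts of its members is silting. ∎

**Proposition 2.3.** *If $B\sqsubseteq A$, then $B$ is a triangular corner of an algebra derived equivalent to $A\otimes N_v\otimes N_w$ for some odd $v,w$.*

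The proof uses twice the observation that a silting complex becomes a tilting module in a category of complexes of fixed length; see Marks–Vitória [MV, Theorem 2.10].

*Proof.* Modules over $A\otimes N_w$ are complexes of $A$-modules in degrees $-w,\dots,0$. Let $\iota:\mathcal D(A)\to\mathcal D(A\otimes N_w)$ be induced by placing a module in position $0$. Let $\operatorname{Tot}$ be the totalisation functor in the other direction. Let $J$ be the sum of the $w$ complexes $A\xrightarrow{1}A$ that lie in the given degrees.

The module $\iota A\oplus J$ is a projective generator, $\iota$ is fully faithful, and $\operatorname{Hom}^\bullet(J,\iota Y)=0$. Thus the image of $\iota$ and $\operatorname{thick}J$ form a semiorthogonal decomposition. Since $\operatorname{Tot}J=0$ and $\operatorname{Tot}\iota=\mathrm{id}$, the functor $\operatorname{Tot}$ is the Verdier quotient by $\operatorname{thick}J$. We have
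$$\operatorname{Hom}^\bullet(Z,\iota Y)=\operatorname{Hom}^\bullet_A(\operatorname{Tot}Z,Y),\qquad \operatorname{Hom}^\bullet(\iota Y,Z)=\operatorname{Hom}^\bullet_A(Y,Z^0),\tag{2}$$
where $Z^0$ is the component of $Z$ in position $0$.

If $X,Z$ are $A\otimes N_w$-modules and the components of $X$ are projective over $A$, then
$$\operatorname{Ext}^i_{A\otimes N_w}(X,Z)=\operatorname{Hom}_{\mathcal D(A)}(\operatorname{Tot}X,\operatorname{Tot}Z[i])\qquad(i\ge1).\tag{3}$$
To see this, take the part of the total Hom complex from $X$ to $Z$ lying in nonnegative degrees. Its cohomology is a $\delta$-functor in $Z$. It consists of the chain maps in degree $0$ and equals the right side of (3) in degree $i\ge1$. The higher terms vanish on indecomposable injectives, which are contractible or concentrated in position $-w$. This proves (3).

Now let $U$ witness $B\sqsubseteq A$.

*Step 1: we arrange that $\operatorname{Hom}^\bullet(U,A)$ is concentrated in degree $0$.* Choose a silting object $V$ of ${}^\perp U$ such that $U\oplus V$ is silting. After a common shift, represent $U,V$ by complexes of projectives $\tilde U,\tilde V$ in degrees $-v,\dots,0$, with $v$ odd.

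By (3), the $A\otimes N_v$-module $T=\tilde U\oplus\tilde V\oplus J$ has no self-extensions. It generates, because it contains $J$ and its totalisation generates. So $T$ is tilting. In the same way, $\tilde V\oplus J$ is a tilting object of ${}^\perp(\iota U)=\operatorname{Tot}^{-1}({}^\perp U)$.

By Serre duality and (2),
$$\operatorname{Hom}^\bullet(\iota U,\nu T)=D\operatorname{Hom}^\bullet(T,\iota U)=D\operatorname{Hom}^\bullet(U\oplus V,U)=DB.$$
Replace $A$ by $\operatorname{End}(\nu T)$, and $U$ by the object corresponding to $\iota U$.

*Step 2.* Represent a shift of a silting object $V$ of ${}^\perp U$ by a complex of projectives $\tilde V$ in degrees $-w,\dots,0$, with $w$ odd. Put $W=\tilde V\oplus J$.

By (3), $W$ has no self-extensions. By (2), $\operatorname{Hom}^\bullet(W,\iota U)=0$. Also $\operatorname{Hom}^\bullet(\iota U,W)=\operatorname{Hom}^\bullet_A(U,W^0)$ is concentrated in degree $0$, by Step 1 and because $W^0$ is projective. Finally, $\iota U\oplus W$ generates as before.

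Hence $\iota U\oplus W$ is a tilting object, and its endomorphism algebra has $B$ as a triangular corner. ∎

Call $B$ **good** if $B\sqsubseteq A$ for some odd algebra $A$. By Proposition 2.3, a good algebra is a triangular corner of an odd algebra. Good algebras are closed under tensor products, and $B$ is good whenever $B\sqsubseteq B'$ with $B'$ good. We shall prove that every algebra of finite global dimension is good.

## 3. Twisted incidence algebras

Let $P$ be a finite poset, and $\sigma$ a normalised $2$-cocycle on its nerve with values in $k^\times$. The algebra $k^\sigma P$ has indecomposable projectives $h_x$ for $x\in P$. The space $\operatorname{Hom}(h_x,h_y)$ is $k\,t_{xy}$ if $x\le y$ and zero otherwise, and
$$t_{yz}t_{xy}=\sigma(x,y,z)\,t_{xz}.$$
This algebra has finite global dimension and depends only on the class of $\sigma$ in $H^2(|P|,k^\times)$. We regard its modules as contravariant functors, and write $S_x$ and $I_x$ for the simples and the indecomposable injectives.

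Let $\operatorname{sd}P$ be the poset of nonempty chains in $P$, and let $\pi:\operatorname{sd}P\to P$ send a chain to its maximum. We use three standard facts:

- Order-preserving maps $f\le g$ are homotopic.
- The map $\pi$ is homotopic to the canonical homeomorphism $|\operatorname{sd}P|\cong|P|$.
- For any poset $Q$, each continuous map $|P|\to|Q|$ is represented up to homotopy by an order-preserving map $\operatorname{sd}^jP\to Q$ for some $j$.

Call a class $\sigma$ good if $k^\sigma P$ is good.

**Lemma 3.1.** *Trivial classes are good. Products of good classes are good, and so are pullbacks of good classes along order-preserving maps. If $\pi^*\sigma$ is good, then $\sigma$ is good.*

*Proof.* A subposet with the induced order gives a corner. The Boolean lattice $2^P$ has the odd incidence algebra $N_1^{\otimes P}$, and $x\mapsto P_{\le x}$ embeds $P$ in it. This handles trivial classes. For a map $\varphi:P\to P'$, use the embedding $x\mapsto(\varphi x,P_{\le x})$ in $P'\times2^P$. For products, use the diagonal in $P\times P$.

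For the last claim we show $k^\sigma P\sqsubseteq k^{\pi^*\sigma}\operatorname{sd}P$, using the exact functor $\pi^*$. The bar complex computing $\operatorname{Hom}^\bullet(\pi^*h_x,\pi^*I_y)$ has a factor for each chain $c_0<\dots<c_n$ in $\operatorname{sd}P$. This factor is nonzero exactly when $y\le\pi c_0$ and $\pi c_n\le x$. Composition then identifies it with $D\operatorname{Hom}(h_y,h_x)=\operatorname{Hom}(h_x,I_y)$.

So the bar complex is the cochain complex of the poset $\pi^{-1}[y,x]$ with constant coefficients $\operatorname{Hom}(h_x,I_y)$. This poset is empty unless $y\le x$. If $y\le x$, it deformation retracts onto the contractible poset $\operatorname{sd}[y,x]$ by $c\mapsto c\cap[y,x]$. Since the projectives and the injectives each generate, $\pi^*$ is fully faithful on derived categories.

The simple modules over $\operatorname{sd}P$ form a full exceptional collection, which can be ordered so that each fibre $\pi^{-1}(x)$ is consecutive. The fibre is convex, so its simples generate the derived category of its untwisted incidence algebra. Replace them by the indecomposable injectives of that algebra. Since the fibre has the minimum $\{x\}$, one of these injectives is the constant module $\pi^*S_x$. Thus the $\pi^*S_x$ are part of a full exceptional collection, and Lemma 2.2(2) applies. ∎

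Let $O$ be the poset $\{a_1,a_2\}<\{b_1,b_2\}<\{c_1,c_2\}$. Then $|O|=S^2$, so $H^2(|O|,k^\times)=k^\times$.

**Lemma 3.2.** *For $\lambda\ne0,1$, the algebra $k^\lambda O$ is a corner of an odd algebra with centre $k$.*

*Proof.* Take the three-dimensional Geigle–Lenzing projective space with six weights equal to $3$, defined by linear forms $\ell_1,\dots,\ell_6\in k^4$ in general position. By [HIMO] it has the tilting bundle $\bigoplus_{0\le\vec x\le3\vec c}\mathcal O(\vec x)$, and its Serre functor is $(\vec\omega)[3]$. Here $3\vec x_i=\vec c$ and $\vec\omega=2\vec c-\sum\vec x_i$.

Since $3\vec\omega=0$, the endomorphism algebra $A$ of this bundle is odd. Its quiver is connected and acyclic, so its centre is $k$.

Let $A'$ be the corner given by $\mathcal O$, the six $\mathcal O(\vec x_i)$, and $\mathcal O(\vec c)$. Its quiver consists of six parallel paths of length two, subject to the linear relations among the $\ell_i$. Let $I$ be the ideal generated by the middle vertices $5$ and $6$, and put $C=A'/I$.

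Since $\ell_5,\ell_6$ are independent, $I\in\operatorname{add}(h_5\oplus h_6)$. As $\operatorname{Hom}^\bullet(h_5\oplus h_6,C)=0$, we get $\operatorname{Hom}^\bullet_{A'}(C,C)=C$. Moreover, the quotient of $\mathcal D(A')$ by $\operatorname{thick}C$ is $\operatorname{thick}(h_5\oplus h_6)$. Thus $C\sqsubseteq A'\sqsubseteq A$.

The algebra $C$ is the canonical algebra of type $(2,2,2,2)$ attached to the images of $\ell_1,\dots,\ell_4$ in $k^4/\langle\ell_5,\ell_6\rangle$. Every cross-ratio occurs, as one sees by choosing the $\ell_i$ on a twisted cubic. By [GL], $C$ is derived equivalent to the corresponding weighted projective line, with weighted points $p_1,\dots,p_4$ and coordinates $X_i$ of degree $\vec x_i$.

On this line consider
$$a_1=\mathcal O,\quad a_2=\mathcal O(\vec x_1-\vec x_2),\quad b_1=\mathcal O(\vec x_1),\quad b_2=\mathcal O(\vec x_2),$$
and let $c_1,c_2$ be the simple quotients of $\mathcal O$ at $p_3,p_4$. These six sheaves have no extensions, by Serre duality. For the line bundles, the dual spaces consist of sections of degree at most $1$ divisible by $X_3X_4$, where $\deg X_i=1$. For the others, none of the six sheaves maps nontrivially to $c_j(\vec\omega)$.

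They also generate. Indeed, the cokernels of the maps $a_i\to b_j$ are all the simple sheaves at $p_1$ and $p_2$. With $c_1,c_2$, these produce the tilting bundle $\mathcal O(-\vec c)\oplus\bigoplus_i\mathcal O(-\vec x_i)\oplus\mathcal O$.

The endomorphism algebra of their sum is a twisted incidence algebra of $O$. The maps from $a_1$ to $b_1,b_2$ are $X_1,X_2$, and those from $a_2$ are $X_2,X_1$. Its class is therefore, up to inversion, the cross-ratio
$$\frac{(X_1^2/X_2^2)(p_3)}{(X_1^2/X_2^2)(p_4)}.$$
Hence $k^\lambda O\sqsubseteq A$ for a suitable choice of the $\ell_i$. Apply Proposition 2.3 and the derived invariance of the centre. ∎

**Lemma 3.3.** *For each $n\ge1$ there is a finite poset $P_n$ with $|P_n|\cong\mathbb{CP}^n$ on which every class is good.*

*Proof.* The symmetric group $G=\mathfrak S_n$ acts on $Q=\operatorname{sd}(O^n)$. It preserves the rank function of $O^n$, and a chain has at most one element of each rank. Hence
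$$q\le q'\ \text{ and }\ gq\le q'\quad\Longrightarrow\quad gq=q.\tag{4}$$
It follows that $P_n=Q/G$ is a poset whose chains lift to $Q$ uniquely up to $G$. Thus $|P_n|=(S^2)^n/G\cong\mathbb{CP}^n$.

Let $u$ generate $H^2(\mathbb{CP}^n,\mathbb Z)$. Every class on $P_n$ has the form $\lambda^u$ and is determined by its pullback $\lambda^{u_1+\dots+u_n}$ to $(S^2)^n$. We may assume $\lambda\ne1$.

Let $A_\lambda$ be given by Lemma 3.2. The algebra $R_0=A_\lambda^{\otimes n}\otimes N_1^{\otimes Q}$ is odd and has centre $k$, and $G$ acts on it by permuting factors. The equivariant embedding
$$Q\to O^n\times2^Q,\qquad q\mapsto(\pi q,Q_{\le q}),$$
gives a $G$-stable corner $k^\tau Q$ whose basis $(t_{qq'})$ is permuted by $G$. The cocycle $\tau$ is $G$-invariant and has class $\lambda^{u_1+\dots+u_n}$. So it descends to a cocycle $\sigma$ on $P_n$ of class $\lambda^u$.

For some odd $\ell$, the $\ell$-th derived tensor power of $DR_0$ has a single cohomology bimodule, isomorphic to $R_0$. As the centre is $k$, the group $G$ acts on its central generator by a character $\chi$, and $\chi^2=1$. For $R=R_0\otimes R_0$ with the diagonal action, the Calabi–Yau isomorphism is therefore equivariant.

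The skew group algebra $R*G$ has finite global dimension, since $\operatorname{char}k=0$. We have $D(R*G)\cong(DR)*G$, compatibly with derived tensor powers. So $R*G$ is odd.

The algebra $R_0$ has a $G$-fixed idempotent $f$ with $fR_0f=k$, given by the vertex $((a_1,\dots,a_1),\emptyset)$. Hence $k^\tau Q\otimes f$ is a $G$-stable corner of $R$. For an orbit $\bar q\in P_n$, the sum $h_{\bar q}=\bigoplus_{q\in\bar q}h_q$ of the corresponding projective $R$-modules is a projective $R*G$-module.

By (4), $\operatorname{Hom}_{R*G}(h_{\bar q},h_{\bar q'})$ is zero unless $\bar q\le\bar q'$, and in that case it is spanned by the orbit sum $\sum t_{qq'}$. Again by (4), these sums compose according to $\sigma$. Thus $k^\sigma P_n\sqsubseteq R*G$ by Lemma 2.2(1). ∎

**Proposition 3.4.** *For every finite poset $P$, every class in the image of $H^2(|P|,\mathbb Z)\otimes k^\times\to H^2(|P|,k^\times)$ is good.*

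*Proof.* By Lemma 3.1 it suffices to treat $\lambda^c$ with $c\in H^2(|P|,\mathbb Z)$. The class $c$ is pulled back from $\mathbb{CP}^n$ for large $n$. After subdividing $P$, it is pulled back along an order-preserving map to $P_n$. Apply Lemmas 3.3 and 3.1. ∎

## 4. Descent by spherical twists

In this section $K$ is any field. An *exceptional $K$-category* is the perfect derived category of a proper dg $K$-algebra, assumed to have a full exceptional collection. Functors are given by dg bimodules. We write $\mathcal T_L$ for extension of scalars to $L$.

Write $\mathcal T\preceq\mathcal T'$ if $\mathcal T$ is equivalent to the subcategory generated by part of a full exceptional collection of $\mathcal T'$. By mutation, this part can be made a final segment. Hence $\preceq$ is transitive. It is also preserved by extension of scalars.

We use the standard gluing of dg categories [KL, O]. For a functor $G:\mathcal S\to\mathcal T$ of exceptional categories, $\operatorname{Gl}(G)$ has as objects the triples $(X,Y,f)$ with $X\in\mathcal S$, $Y\in\mathcal T$ and $f:GX\to Y$. Its Hom complex from $(X,Y,f)$ to $(X',Y',f')$ is the fibre of
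$$\operatorname{Hom}^\bullet(X,X')\oplus\operatorname{Hom}^\bullet(Y,Y')\to\operatorname{Hom}^\bullet(GX,Y'),\qquad(u,v)\mapsto f'G(u)-vf.\tag{5}$$
It contains $\mathcal T$ as the objects $(0,Y,0)$, and $\mathcal S$ as the objects $(X,GX,\mathrm{id})$. A full exceptional collection of $\mathcal T$, followed by one of $\mathcal S$, is a full exceptional collection of $\operatorname{Gl}(G)$.

For $M\in\mathcal T$, let $\mathcal T\langle M\rangle$ be the gluing along the functor $\mathcal D(K)\to\mathcal T$ sending $K$ to $M$. It adjoins one exceptional object $E$ with $\operatorname{Hom}^\bullet(-,E)|_{\mathcal T}=\operatorname{Hom}^\bullet(-,M)$. Shifting $M$ does not change it. The definitions give the following.

- **(G1)** Every nonzero exceptional category has the form $\mathcal T\langle M\rangle$, where $\mathcal T$ has a shorter full exceptional collection.
- **(G2)** If $M\in\mathcal T\preceq\mathcal T'$, then $\mathcal T\langle M\rangle\preceq\mathcal T'\langle M\rangle$.
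- **(G3)** If $E$ belongs to a full exceptional collection of $\mathcal S$, then $\mathcal T\langle GE\rangle\preceq\operatorname{Gl}(G)$.

As in [O], we can therefore construct embeddings one exceptional object at a time.

**Proposition 4.1.** *Let $L/K$ be a finite Galois extension. For every exceptional $L$-category $\mathcal E$, there is an exceptional $K$-category $\mathcal T$ with $\mathcal E\preceq\mathcal T_L$.*

*Proof.* By (G1), (G2) and induction, we may assume $\mathcal E=\mathcal T_L\langle M\rangle$, with $\mathcal T$ defined over $K$ and $M\in\mathcal T_L$.

By (G3) it suffices to find a functor $G:\mathcal W\to\mathcal T$ of exceptional $K$-categories such that $G_L$ sends a member of some full exceptional collection of $\mathcal W_L$ to a shift of $M$. This collection need not be defined over $K$.

*Step 1: an exceptional object mapping to $M$.* Write $L=K(\alpha)$. Let $\mathcal U$ be the tensor product of $\mathcal T$ with the derived category of the Kronecker quiver. Let $R_\alpha$ be the Kronecker module $L\rightrightarrows L$ with maps $1$ and $\alpha$.

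Put $N=M\boxtimes R_\alpha\in\mathcal U_L$, and let $N'\in\mathcal U$ be its restriction of scalars. Then
$$N'_L\cong\bigoplus_{g\in\operatorname{Gal}(L/K)}M^g\boxtimes R_{g\alpha}.$$
We have $\operatorname{Hom}^\bullet(R_{g\alpha},R_\alpha)=0$ for $g\ne1$. So the projection $p:N'_L\to N$ induces an isomorphism $\operatorname{Hom}^\bullet(N,N)\to\operatorname{Hom}^\bullet(N'_L,N)$.

Let $\mathcal V=\mathcal U\langle N'\rangle$, with adjoined exceptional object $E=(K,N',\mathrm{id})$. Put $F=(L,N,p)\in\mathcal V_L$. By (5),
$$\operatorname{Hom}^\bullet(F,F)=L,\qquad\operatorname{Hom}^\bullet(E_L,F)=L.\tag{6}$$
Let $G':\mathcal V\to\mathcal T$ take the second component of a triple and evaluate it at a vertex of the Kronecker quiver. Then $G'_LF=M$.

We do not know that $F$ belongs to a full exceptional collection. The next two steps avoid this difficulty.

*Step 2: a spherical object.* We use an algebraic version of pushing an exceptional object forward along a divisor, as in [ST]. Put $\Psi=\nu^{-1}[1]$ on $\mathcal V$, and $\mathcal W=\operatorname{Gl}(\mathrm{id}\oplus\Psi)$. Its objects are quadruples $Z=(X,Y,a,b)$ with $a:X\to Y$ and $b:\Psi X\to Y$.

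Let $\Sigma=(F,F,\mathrm{id},0)\in\mathcal W_L$. Cancelling the identity component in (5) gives isomorphisms, natural in $Z$,
$$\operatorname{Hom}^\bullet(Z,\Sigma)\cong\operatorname{Hom}^\bullet(\operatorname{cone}b,F),\qquad\operatorname{Hom}^\bullet(\Sigma,Z)\cong\operatorname{Hom}^\bullet(\Psi F,(\operatorname{cone}b)[-1]).$$
By Serre duality in $\mathcal V_L$,
$$\operatorname{Hom}^\bullet(\Sigma,Z)\cong\bigl(D\operatorname{Hom}^\bullet(Z,\Sigma)\bigr)[-2].\tag{7}$$
Thus $\nu\Sigma\cong\Sigma[2]$. Moreover, by (6),
$$\operatorname{Hom}^\bullet(\Sigma,\Sigma)=\operatorname{Hom}^\bullet(F\oplus\nu^{-1}F[2],F)=L\oplus L[-2].$$
So $\Sigma$ is $2$-spherical. The twist
$$T_\Sigma Z=\operatorname{cone}\bigl(\operatorname{Hom}^\bullet(\Sigma,Z)\otimes\Sigma\to Z\bigr)$$
is therefore an autoequivalence of $\mathcal W_L$ ([ST]; see [HKP] for the dg setting).

*Step 3.* The object $Z=(0,E_L,0,0)$ belongs to a full exceptional collection of $\mathcal W_L$. Hence so does $T_\Sigma Z$. By (6) and (7), $\operatorname{Hom}^\bullet(\Sigma,Z)=L[-2]$, so the first component of $T_\Sigma Z$ is $F[-1]$.

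Define $G(X,Y,a,b)=G'X$. This functor is defined over $K$, and $G_L(T_\Sigma Z)\cong M[-1]$. ∎

## 5. Cellular realisation

Let $K=\mathbb Q(\lambda_1,\dots,\lambda_r)$ be purely transcendental, with $r\ge0$. Let $H\subset K^\times$ be the free abelian group generated by the $\lambda_i$. Then $K$ is the fraction field of $\mathbb ZH$.

For a finite poset $P$ with a normalised $H$-valued cocycle $\sigma$, let $\mathcal P$ be the category with objects $P$ and morphism sets $\mathcal P(x,y)=H\,t_{xy}$ for $x\le y$. Composition is that of $K^\sigma P$.

Let $Y$ be a poset and $F:Y\to\mathcal P$ a functor. Define a complex $C(Y)$ of projective $K^\sigma P$-modules by
$$C_n(Y)=\bigoplus_{y_0<\dots<y_n}h_{Fy_0}.$$
The differential is the simplicial one, with the zeroth face using $F(y_0<y_1)$. For $Y_0\subset Y$, put $C(Y,Y_0)=C(Y)/C(Y_0)$.

For $x\in P$, let $Y^x$ be the comma category $x\downarrow F$. It is the poset of pairs $(y,u)$ with $u\in\mathcal P(x,Fy)$, where $(y,u)\le(y',u')$ if $y\le y'$ and $u'=F(y\le y')u$. The group $H$ acts freely on it, and
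$$\operatorname{Hom}\bigl(h_x[n],C(Y,Y_0)\bigr)=H_n(Y^x,Y_0^x;\mathbb Z)\otimes_{\mathbb ZH}K.\tag{8}$$

**Lemma 5.1.** *Every $M\in\mathcal D(K^\sigma P)$ is, up to shift, isomorphic to $C(Y,Y_0)$ for some finite poset $Y$, functor $F:Y\to\mathcal P$, and downward closed subset $Y_0\subset Y$.*

*Proof.* *Attaching a cell.* Let $\Sigma$ be a finite poset with $|\Sigma|\cong S^{n-1}$, empty if $n=0$. Let $g:\Sigma\to Y^x$, $s\mapsto(y_s,u_s)$, be order-preserving. Form the poset
$$Y'=Y\sqcup\Sigma\sqcup\{o\},$$
with the additional relations $s<o$ for all $s\in\Sigma$, and $s<y$ whenever $y_s\le y$. Extend $F$ to be constant with value $x$ on $\Sigma\cup\{o\}$, and set $F(s<y)=F(y_s\le y)u_s$.

The poset $Y\sqcup\Sigma$ deformation retracts onto $Y$, and $\Sigma\cup\{o\}$ is a cone on $\Sigma$. The same holds in the comma posets. Thus, up to homotopy, $(Y')^z$ is obtained from $Y^z$ by attaching one $n$-cell for each element of $\mathcal P(z,x)$. The cell belonging to $\mathrm{id}_x$ is attached along $g$.

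Also $C(Y',Y)=C_*(Y',Y;\mathbb Z)\otimes h_x\cong h_x[n]$. So there is a triangle
$$h_x[n-1]\to C(Y,Y_0)\to C(Y',Y_0)\to h_x[n].\tag{9}$$
Its first map corresponds under (8) to the Hurewicz class of $g$, up to sign.

*A contractible base.* Start with the empty poset, attach cells along all possible maps $g$, and repeat countably many times. The union is a poset $Y_\infty$ with a functor to $\mathcal P$. Each $Y_\infty^x$ is contractible, because any map from a sphere factors through some stage, is homotopic there to a map $g$ as above, and is killed at the next stage.

*Realising $M$.* After shifting, represent $M$ by a complex of projectives in homological degrees $N,\dots,2N-2$, for some $N\ge2$. This complex is built from $0$ by finitely many cones over maps $h_x[n-1]\to M'$ with $N\le n\le2N-2$.

Suppose inductively that $M'\cong C(Y,Y_\infty)$, where $Y$ is obtained from $Y_\infty$ by attaching finitely many cells of dimension at least $N$. Then $Y^x$ is $(N-1)$-connected. By the rational Hurewicz theorem [KK], the map $\pi_i(Y^x)\otimes\mathbb Q\to H_i(Y^x;\mathbb Q)$ is an isomorphism for $1\le i\le2N-2$.

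By (8), the next map $h_x[n-1]\to M'$ is an element of $H_{n-1}(Y^x;\mathbb Z)\otimes_{\mathbb ZH}K$. Clear denominators and multiply by a nonzero integer. It then becomes the Hurewicz class of a map from a sphere, which we may take to be order-preserving. Multiplication by a nonzero scalar does not change the cone. So (9) completes the induction, and $M\cong C(Y,Y_\infty)$ with $Y\setminus Y_\infty$ finite.

*Passing to a finite poset.* Choose a finite subposet $Y_0\subset Y_\infty$ containing all elements $y_s\in Y_\infty$ used in these finitely many attachments. The same attachments, starting from $Y_0$, give the finite poset $Y_1=Y_0\cup(Y\setminus Y_\infty)$. By (9) and induction, $C(Y_1,Y_0)\to C(Y,Y_\infty)$ is a quasi-isomorphism.

Finally, replace $Y_1$ by the mapping cylinder
$$(Y_0\times\{0\})\cup(Y_1\times\{1\})\subset Y_1\times\{0<1\},$$
with $F$ pulled back from $Y_1$. Replace $Y_0$ by the downward closed subset $Y_0\times\{0\}$. The projection induces homotopy equivalences on the comma posets, so by (8) the relative complex is unchanged up to quasi-isomorphism. ∎

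**Proposition 5.2.** *Every exceptional $K$-category $\mathcal T$ satisfies $\mathcal T\preceq\mathcal D(K^\sigma P)$ for some finite poset $P$ and $H$-valued cocycle $\sigma$.*

*Proof.* By (G1), (G2) and induction, we may assume $\mathcal T=\mathcal D(K^\sigma P)\langle M\rangle$. By Lemma 5.1 we may assume $M=C(Y,Y_0)$, with $Y$ finite and $Y_0$ downward closed.

Let $Z=Y\sqcup\{*\}$, where $*$ is a new minimal element and $*<y$ exactly when $y\notin Y_0$. This is a poset because $Y_0$ is downward closed. Define $G:\mathcal D(KZ)\to\mathcal D(K^\sigma P)$ on projectives by $h_y\mapsto h_{Fy}$ and $h_*\mapsto0$, using $F$ on morphisms.

By the bar resolution, $G(I_*)$ is the complex with terms
$$\bigoplus_{z_0<\dots<z_n}I_*(z_n)\otimes G(h_{z_0}).$$
The nonzero summands correspond to the chains in $Y$ whose last element is not in $Y_0$. These are exactly the chains not contained in $Y_0$. Hence $G(I_*)=C(Y,Y_0)=M$. The indecomposable injective $KZ$-modules form a full exceptional collection, so $\mathcal T\preceq\operatorname{Gl}(G)$ by (G3).

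The projectives of $K^\sigma P$ and of $KZ$ together form a tilting object of $\operatorname{Gl}(G)$. Its endomorphism algebra is a twisted incidence algebra of $P\sqcup Z$. The additional order relations are $x<y$ for $x\in P$ and $y\in Y$ with $x\le Fy$. All structure constants lie in $H$, since $F$ takes values in $\mathcal P$. ∎

## 6. Proofs of the main results

**Proof of Theorem C.** By (G1), $\mathcal T$ is built by finitely many operations $\langle M\rangle$. Each $M$ is a finite twisted complex on the preceding exceptional objects, and so involves only finitely many scalars. Thus $\mathcal T$ is obtained by extension of scalars from an exceptional category over a finitely generated subfield $L\subset k$.

Let $\lambda_1,\dots,\lambda_r$ be a transcendence basis of $L/\mathbb Q$, and put $K=\mathbb Q(\lambda_1,\dots,\lambda_r)$. Enlarge $L$ inside $k$ so that $L/K$ is finite Galois. Propositions 4.1 and 5.2, followed by extension of scalars to $k$, give
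$$\mathcal T\preceq\mathcal D(k^\sigma P),\qquad[\sigma]\in H^2(|P|,H)=H^2(|P|,\mathbb Z)\otimes H.$$
By Proposition 3.4, $k^\sigma P$ is good. So $\mathcal D(k^\sigma P)$, and hence $\mathcal T$, is admissible in the derived category of an odd algebra. If $\mathcal T$ is defined over $\overline{\mathbb Q}$, we can take $r=0$, and then $\sigma=1$. ∎

**Proof of Theorem A.** A minimal projective resolution over a triangular corner is also one over the ambient algebra. So (2) and (3) each imply (1).

Assume (1). By [DR2], $B$ is the endomorphism algebra of a projective module over a quasi-hereditary algebra $\Gamma$. The standard modules form a full exceptional collection of $\mathcal D(\Gamma)$. The proof of Theorem C and Lemma 2.2 give
$$B\sqsubseteq\Gamma\sqsubseteq k^\sigma P$$
with $k^\sigma P$ good. Hence $B$ is good. By Proposition 2.3 it is a triangular corner of an odd algebra, which proves (2). Proposition 2.1 then gives (3) and the final assertion. ∎

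**Proof of Corollary B.**

(1) Every algebra is a corner of an algebra of finite global dimension [DR2], so Theorem A applies. The resulting $\Lambda$ is a corner of its $d$-Auslander algebra $\operatorname{End}_\Lambda(\Lambda\oplus D\Lambda)$. If $e\Lambda e$ is local, then $e\Lambda$ is the required indecomposable object.

(2) The quiver of an algebra of finite global dimension has no loops [I]. Conversely, let $Q$ have no loops, and order its vertices linearly. Let $B$ be the quotient of $kQ$ by all paths consisting of an increasing arrow followed by a decreasing one. Every nonzero path first decreases and then increases, so $B$ is finite-dimensional. The monomial relations do not overlap, so $\operatorname{gldim}B\le2$. Apply Theorem A: the quiver of a triangular corner is a full subquiver of the ambient quiver.

(3) A triangular corner $B$ of a quasi-hereditary algebra $\Lambda$ is quasi-hereditary. Indeed, projective $B$-modules are projective over $\Lambda$ and all their subquotients are $B$-modules, so their standard filtrations are standard filtrations over $B$. Now apply Theorem A to an algebra of finite global dimension that is not quasi-hereditary; such algebras exist by [DR1].

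(4) By [DR2] and Theorem A, any algebra is a corner of a fractionally Calabi–Yau algebra $A$ of finite global dimension. The trivial extension $A\ltimes DA$ of such an algebra is periodic [CDIM]. Periodicity passes to finite Galois coverings [D]. So the twofold covering $\left(\begin{smallmatrix}A&DA\\ DA&A\end{smallmatrix}\right)$ is periodic and self-injective, and it has $A$ as a corner. ∎
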